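\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\D{\mathbb D}
\def\ve{\varepsilon}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title[Distortion of analytic capacity]{Two-sided estimates for the quasiconformal distortion of analytic capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from above and from below the largest analytic capacity of a $K$-quasiconformal image of a compact set. Both bounds are capacities defined by a Wolff potential with an exponential weight, and they differ only in the constant in the exponent. The upper bound strictly improves the Riesz capacity estimate of Tolsa and Uriarte-Tuero, and the lower bound is a converse valid for all compact sets. We deduce that sets which stay away from round circles are removable for bounded $K$-quasiregular maps beyond the critical dimension $2/(K+1)$. We also show that, for $K>1$, removability is not invariant under linear maps, so it has no bilipschitz invariant characterization.
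\end{abstract}

\maketitle

\section{Introduction}

Let $K>1$, and write $k=\frac{K-1}{K+1}$ and $d=\frac2{K+1}$. A function $\phi\in W^{1,2}_{\rm loc}$ is $K$-quasiregular if $|\bar\partial\phi|\le k|\partial\phi|$ a.e., and $K$-quasiconformal if it is also a homeomorphism. A compact set $E\subset\C$ is $K$-removable when bounded $K$-quasiregular maps defined near $E$, off $E$, always extend across it. We may assume that $E\subset B(0,1/4)$. By Stoilow factorization, $E$ is $K$-removable exactly when
$$\gamma_K(E)=\sup_\phi\frac{\gamma(\phi(E))}{\diam\phi(\D)}$$
vanishes. Here $\gamma$ is analytic capacity and $\phi$ ranges over the $K$-quasiconformal maps of $\C$.

Astala \cite{As} identified $d$ as the critical dimension for this problem. Astala, Clop, Mateu, Orobitg and Uriarte-Tuero \cite{ACMOU} showed that sets of $\sigma$-finite measure $\mathcal H^d$ are $K$-removable, and that some sets of dimension $d$ are not. To state the strongest criterion known to us, put, for $L\ge1$,
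$$W_L^\nu(x)=\int_0^\infty\Bigl(\frac{\nu(B(x,r))}{r^{2/(L+1)}}\Bigr)^{1+1/L}\frac{dr}r ,$$
and let $C_L(E)$ be the supremum of the masses of the measures $\nu$ on $E$ with $W^\nu_L\le1$ $\nu$-a.e. By Wolff's theorem \cite[Chapter 4]{AH}, $C_L$ is comparable to the Riesz capacity $\dot C_{\frac{2L}{2L+1},\frac{2L+1}{L+1}}$.

\begin{theorema}[Tolsa and Uriarte-Tuero \cite{TU}]
If $K>1$, $\phi:\C\to\C$ is $K$-quasiconformal and $E$ is a compact subset of a ball $B$, then
$$\Bigl(\frac{\gamma(\phi(E))}{\diam\phi(B)}\Bigr)^{\frac{2K}{K+1}}\le c(K)\,\frac{C_K(E)}{\diam(B)^{2/(K+1)}}.$$
\end{theorema}

The indices of the Riesz capacity cannot be improved \cite{TU}; see \cite{ACTUV} for the distortion of other Riesz capacities. However, the examples of sharpness are special Cantor sets, built together with the map. Our main result adds the information that the Riesz capacity misses, and this gives estimates in both directions for arbitrary sets.

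\begin{theorem}\label{main}
Let $K>1$, and set
$$a_K=\frac{K^2-1}{2K^3},\qquad b_K=\frac{K^2-1}{2K}.$$
For $0\le a<a_K$ and every compact $E\subset B(0,1/4)$,
$$c^{-1}\,\Gamma_{b_K}(E)\le\gamma_K(E)^{\frac{2K}{K+1}}\le c\,\Gamma_a(E),$$
where $c$ depends only on $K$ and $a$.
\end{theorem}

The capacities $\Gamma_a$ are defined as follows. By a \emph{line field} we mean a measurable $m:\C\to\C$ with $|m|\le\chi_\D$. For a line field $m$ and a finite measure $\nu\neq0$, put
$$A_m(x,r)=-\frac1\pi\Re\int_{|z-x|>r}\frac{m(z)}{(z-x)^2}\,dz,\qquad P_\nu(x,r)=\int\frac{d\nu(y)}{|x-y|^2+r^2},$$
where $dz$ is area measure. If $m=-|m|e^{2i\omega}$, then $A_m$ integrates $|m|\cos(2\alpha)/(\pi|z-x|^2)$, where $\alpha$ is the angle between the direction $\omega(z)$ and $z-x$. So $A_m$ measures how well the field points at $x$. The \emph{defect}
$$\Delta_{\nu,m}(x,r)=\Bigl(\log\frac{P_\nu(x,r)}{\nu(\C)}-A_m(x,r)\Bigr)^+$$
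compares this with the concentration of $\nu$ near $x$. We define
$$U_a^{\nu,m}(x)=\int_0^1\Bigl(\frac{\nu(B(x,r))}{r^{d}}\Bigr)^{1+1/K}e^{a\Delta_{\nu,m}(x,r)}\,\frac{dr}r .$$
Then $\Gamma_a(E)$ is the supremum of the masses of the measures $\nu$ on $E$ such that $U_a^{\nu,m}\le1$ $\nu$-a.e.\ for some line field $m$.

No Beltrami equation has to be solved in this definition, and $U_a^{\nu,m}$ is convex in $m$. The capacity $\Gamma_a$ decreases with $a$, and $\Gamma_0\approx C_K$ on subsets of $B(0,1/4)$. Thus Theorem A is the case $a=0$ of the upper bound. The ratio $b_K/a_K$ equals $K^2$. At the critical dimension this ratio plays no role in locating the threshold in $K$, and we get an exact criterion.

\begin{corollary}\label{exact}
Let $E\subset B(0,1/4)$ be compact, with packing dimension at most $d$. The following are equivalent.
\begin{itemize}
\item[(a)] For every $K'>K$, the set $E$ is not $K'$-removable.
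\item[(b)] For every $\ve>0$ there is a line field $m$ such that
$$\dim_H\Bigl\{x\in E:\ \liminf_{r\to0}\frac{A_m(x,r)}{\log(1/r)}\ge2-d-\ve\Bigr\}\ge d-\ve.$$
\end{itemize}
\end{corollary}

A small defect forces a rigid geometry. We call $E$ \emph{$\eta$-circle-free} if every circle, of any radius $r$, has a point at distance at least $\eta r$ from $E$.

\begin{theorem}\label{circles}
Given $K>1$ and $\eta>0$, there are $\ve,c>0$ such that every compact $\eta$-circle-free set $E\subset B(0,1/4)$ satisfies
$$\gamma_K(E)^2\le c\,\mathcal H_\infty^{d+\ve}(E).$$
In particular, $E$ is $K$-removable if $\dim_HE<\frac2{K+1}+\ve$.
\end{theorem}

This covers, for instance, uniformly disconnected sets and subsets of Lipschitz graphs. For subsets of a line, improvements of Astala's bounds are found in \cite{PS,NP}.

Removability for bounded analytic functions is bilipschitz invariant \cite{To2}, and so is the vanishing of $C_K$. One might hope for a characterization of $K$-removability with the same invariance. There is none.

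\begin{theorem}\label{affine}
For every $K>1$ there is a compact set $E$ of Hausdorff dimension $\frac2{K+1}$ which is not $K$-removable, while $\Phi(E)$ is $K$-removable for every invertible $\mathbb R$-linear map $\Phi$ that is not a similarity.
\end{theorem}

The sets $\Phi(E)$ have $C_K>0$ and $\Gamma_a=0$ for all $a>0$, so the upper bound in Theorem \ref{main} is strictly stronger than Theorem A.

Our proof of that bound uses Theorem A, for a dilatation close to $1$. We also need two consequences of the description of $\gamma$ by curvature \cite{Me,To1}; see \cite[Section 1]{TU}. The first holds because the growth and curvature conditions pass to restrictions of a measure.

\begin{theoremb}
Every compact $F\subset\C$ carries a measure $\mu$ with $\mu(F)\approx\gamma(F)$ and $\mu(F')\lesssim\gamma(F')$ for all compact $F'\subset F$. Moreover, $\gamma(F)\gtrsim C_1(F)$.
\end{theoremb}

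Section 2 contains the main lemma, and Section 3 the proofs of Theorem \ref{main} and Corollary \ref{exact}. Sections 4 and 5 prove Theorem \ref{circles}. Section 6 gives the example for Theorem \ref{affine}, and Section 7 says what remains open. Balls are closed, $|F|$ is the area of $F$, and $f\nu$ is the image of $\nu$ under $f$. For $B=B(x,r)$ we also write $A_m(B)$ and $P_\nu(B)$. The constants $c,C$, and those implicit in $\lesssim$, $\approx$ and $O(1)$, depend only on the fixed parameters, such as $K$, $a$ and $\eta$.

\section{Distortion estimates in terms of line fields}

\subsection{Strategy}
We follow Astala's method \cite{As}, in the form of Eremenko and Hamilton \cite{EH}: a holomorphic motion and Jensen's inequality produce a positive harmonic function. Its derivative at the origin is an average of $A_m$. Smirnov \cite{Sm} and Prause and Smirnov \cite{PS} used such extra information to improve Harnack's inequality. Here it controls the loss in that inequality from both sides.

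All errors have to be $O(1)$. In \cite{ACMOU,LSU,TU,ACTUV} this is achieved by factoring out the part of the map that lives on a family of balls. That would change the line field, so instead we damp the field slightly on the balls. The gauge $h$ below is modelled on the smoothed gauges of \cite{TU}.

\subsection{Preliminaries}
Let $S$ be the Beurling transform, with kernel $-1/(\pi z^2)$. Then $A_m(B)$ is the mean of $\Re Sm$ over $B$ (see \cite{MV}). Directly from the definitions, for $B=B(x,r)$ and $\lambda\ge1$,
\begin{equation}\label{basic}
|A_m(\lambda B)-A_m(B)|\le2\log\lambda,\qquad r^2P_\nu(B)\approx\sum_{n\ge0}4^{-n}\nu(2^nB).
\end{equation}

We use the following standard facts about a $K$-quasiconformal map $f$ of $\C$; see \cite{AIM}. By quasisymmetry, $f(B)$ lies between two balls centered at $f(x)$ with radii comparable to $|f(B)|^{1/2}$, and $|f(2B)|\lesssim|f(B)|$. By H\"older continuity and the $A_\infty$ property of the Jacobian,
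\begin{equation}\label{qc}
\frac{|f(B)|}{|f(\lambda B)|}\lesssim\lambda^{-2/K},\qquad \frac1{|B|}\int_B\log|\partial f|^2=\log\frac{|f(B)|}{|B|}+O(1).
\end{equation}
The map $f$ is principal if $f(z)=z+O(1/z)$ at infinity. If it is also conformal off $\overline\D$, then $|f(\D)|\le\pi$ and $\diam f(\D)\approx1$.

\subsection{The main lemma}
Let $\nu$ be a probability measure on $B(0,1/4)$, let $m$ be a line field, and let $f$ be the principal solution of $\bar\partial f=km\,\partial f$. For $B=B(x,r)$ set
$$h(B)=\sum_{n\ge0}\nu(2^nB)\Bigl(\frac{|f(B)|}{|f(2^nB)|}\Bigr)^{3/4},\qquad \rho(B)=P_\nu(B)+\frac{h(B)}{r^2}.$$

\begin{lemma}\label{mainlemma}
There are $M=M(K)\ge0$ and a Borel set $G\subset\supp\nu$ with $\nu(G)\ge3/4$ such that the following holds. If $x\in G$, $n\ge0$, $B=B(x,2^{-n})$ and $R=\log\rho(B)+M$, then
\begin{equation}\label{two}
a_K\bigl(R-A_m(B)\bigr)\le\Bigl(1-\frac1K\Bigr)R-\log\frac{|f(B)|}{|B|}\le b_K\bigl(R-A_m(B)\bigr).
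\end{equation}
In particular, $R\ge A_m(B)$.
\end{lemma}

\begin{proof}
Since $a_K<1-1/K<b_K$, the inequalities \eqref{two} say that $\Lambda_\beta(B)\le R$ for $\beta=a_K$ and $\beta=b_K$, where
$$\Lambda_\beta(B)=\frac{\log(|f(B)|/|B|)-\beta A_m(B)}{1-1/K-\beta}.$$
Take finitely many disjoint balls $B_j=B(x_j,r_j)$ with $x_j\in\supp\nu$ and $r_j\le1$. Put $s=\sum_j\nu(B_j)$ and $p_j=\nu(B_j)/s$. We claim that, for both values of $\beta$,
\begin{equation}\label{mean}
\sum_jp_j\Lambda_\beta(B_j)\le\sum_jp_j\log\rho(B_j)+\log\frac1s+C.
\end{equation}
This suffices. Indeed, let $N$ be the set of $x\in\supp\nu$ such that $\Lambda_\beta(B)>\log\rho(B)+M$ for some $B=B(x,2^{-n})$. Besicovitch's theorem gives a finite disjoint family of such balls with $s\gtrsim\nu(N)$. Then \eqref{mean} yields $\nu(N)\lesssim e^{-M}$.

To prove \eqref{mean} we may assume that $m\in C_c^\infty(\D)$. This is because both sides are continuous under a.e.\ convergence of line fields, the series defining $h$ being uniformly convergent by \eqref{qc}. Put $B_j'=\frac14B_j\subset\D$, and choose smooth $\chi_j$ with $\chi_{B_j'}\le\chi_j\le\chi_{\frac12B_j}$. Set
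$$\ve_*=\frac{1-k^2}7,\qquad \ve_j=\ve_*\frac{\nu(B_j)}{r_j^2\rho(B_j)}\le\ve_*,\qquad \ve=\sum_j\ve_j\chi_j,\qquad \tilde m=(1-\ve)m .$$

\emph{Step 1: the damped field.} For $\lambda\in\D$ let $g_\lambda$ be the principal map with Beltrami coefficient $\lambda\tilde m$. It is a diffeomorphism, and $\partial g_\lambda=1+\lambda S\tilde m+\cdots$ is holomorphic in $\lambda$ and does not vanish \cite[Chapters 5 and 13]{AIM}. Hence
$$v(\lambda)=\sum_j\frac{p_j}{|B_j'|}\int_{B_j'}\log|\partial g_\lambda|^2$$
is harmonic and $v(0)=0$. Its derivative at $0$ along the real axis is $2\tilde A$, where $\tilde A=\sum_jp_jA_{\tilde m}(B_j')$. By Jensen's inequality, the Jacobian $J_\lambda$ of $g_\lambda$ satisfies
$$\sum_j\frac{p_j}{|B_j'|}\int_{B_j'}\log\frac{|B_j'|J_\lambda}{p_j}\le\log|g_\lambda(\D)|\le\log\pi.$$
On $B_j'$ we have $J_\lambda\ge\ve_j|\partial g_\lambda|^2$. So, for all $\lambda\in\D$,
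$$v(\lambda)\le H:=\sum_jp_j\log\frac{16\rho(B_j)}{\ve_*s}.$$
By Herglotz's theorem there is a positive measure $\sigma$ on $[-1,1]$ with
$$H-v(t)=\int\frac{1-t^2}{1+2t\xi+t^2}\,d\sigma(\xi),\qquad-1<t<1.$$
Its mass is $H$, and $\int\xi\,d\sigma=\tilde A$. For $t=k$ the integrand is convex in $\xi$, so it lies between its tangent at $\xi=1$ and its chord:
\begin{equation}\label{chord}
\frac1K+a_K(1-\xi)\le\frac{1-k^2}{1+2k\xi+k^2}\le\frac1K+b_K(1-\xi).
\end{equation}
Integrating against $\sigma$, we get
\begin{equation}\label{damped}
\frac{v(k)-\beta\tilde A}{1-1/K-\beta}\le H\qquad\text{for }\beta=a_K,\,b_K.
\end{equation}

\emph{Step 2: the error in $\tilde A$.} For $i\ne j$ let $n(i,j)$ be the least $n$ with $B_j\subset2^nB_i$. Since the balls are disjoint,
\begin{equation}\label{sep}
|z-y|\ge\tfrac12|x_i-x_j|\ge\tfrac18\,2^{n(i,j)}r_i\qquad\text{for }z\in\tfrac12B_i,\ y\in\tfrac12B_j.
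\end{equation}
Therefore $|A_{\tilde m}(B_j')-A_m(B_j)|\lesssim1+\sum_{i\ne j}\ve_i4^{-n(i,j)}$. For fixed $i$ and $n$, the balls $B_j$ with $n(i,j)=n$ have total mass at most $\nu(2^nB_i)$. By \eqref{basic} and the choice of $\ve_i$,
\begin{equation}\label{err1}
\Bigl|\tilde A-\sum_jp_jA_m(B_j)\Bigr|\lesssim1+\frac1s\sum_i\ve_ir_i^2P_\nu(B_i)\lesssim1.
\end{equation}

\emph{Step 3: the error in $v(k)$.} For $0\le\tau\le1$ let $F_\tau$ be the principal map with coefficient $\mu_\tau=k(1-\tau\ve)m$. Then $F_0=f$ and $F_1=g_k$. The coefficient of $F_\tau\circ f^{-1}$ has modulus at most $\ve_*/(1-k^2)=1/7$, so this map is $4/3$-quasiconformal. By \eqref{qc} and quasisymmetry,
\begin{equation}\label{holder}
\frac{|F_\tau(B)|}{|F_\tau(2^nB)|}\lesssim\Bigl(\frac{|f(B)|}{|f(2^nB)|}\Bigr)^{3/4}.
\end{equation}
The velocity $V=(\partial_\tau F_\tau)\circ F_\tau^{-1}$ vanishes at infinity. Differentiating the Beltrami equation in $\tau$ shows that $w=\bar\partial V$ satisfies
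$$|w\circ F_\tau|=\frac{|\partial_\tau\mu_\tau|}{1-|\mu_\tau|^2}\lesssim\ve .$$
Since $\operatorname{div}V=2\Re Sw$, the derivative $\partial_\tau\log|F_\tau(B_j')|$ is the mean of $2\Re Sw$ over $F_\tau(B_j')$. The part of $w$ on $F_\tau(\frac12B_j)$ contributes $O(1)$ to this mean, as $S$ is an isometry of $L^2$. For $z,y$ as in \eqref{sep}, quasisymmetry gives $|F_\tau(z)-F_\tau(y)|^2\gtrsim|F_\tau(2^{n(i,j)}B_i)|$. With \eqref{holder},
$$\bigl|\partial_\tau\log|F_\tau(B_j')|\bigr|\lesssim1+\sum_{i\ne j}\ve_i\Bigl(\frac{|f(B_i)|}{|f(2^{n(i,j)}B_i)|}\Bigr)^{3/4}.$$
Averaged with the weights $p_j$, the right side is at most $1+s^{-1}\sum_i\ve_ih(B_i)\le2$. Integrating in $\tau$ and using \eqref{qc},
$$v(k)=\sum_jp_j\log\frac{|f(B_j)|}{|B_j|}+O(1).$$
Together with \eqref{damped} and \eqref{err1}, this proves \eqref{mean}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries}
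The defect does not change when $\nu$ is multiplied by a constant. Hence
\begin{equation}\label{homog}
\Gamma_a(E)^{-1-1/K}=\inf\|U_a^{\nu,m}\|_{L^\infty(\nu)},
\end{equation}
over probability measures $\nu$ on $E$ and line fields $m$. We have to compare this with $\gamma_K(E)^{-2}$. Given such $\nu,m$ and $x\in E$, write
$$B_n=B(x,2^{-n}),\qquad\theta_n=\nu(B_n)^{1+1/K}4^{n/K},\qquad\Delta_n=\Delta_{\nu,m}(x,2^{-n}).$$
Note that $\nu(B_n)=1$ for $n\le1$. By \eqref{basic}, \eqref{qc} and quasisymmetry, for $L\geq1$ and any $K$-quasiconformal $F$,
\begin{equation}\label{sums}
U_a^{\nu,m}(x)\approx\sum_{n\ge0}\theta_ne^{a\Delta_n},\qquad W_L^{F\nu}(F(x))\approx\sum_{n\ge0}\frac{\nu(B_n)^{1+1/L}}{|F(B_n)|^{1/L}}.
\end{equation}
We call $n\ge0$ a \emph{record} of a sequence $(t_l)_{l\in\mathbb Z}$ if $t_l\le t_n$ for all $l\le n$. For the sequences below, $0$ is a record. If $l$ is the last record with $l\le n$, then $t_i\le t_l$ for all $i\le n$.

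\subsection{The lower bound}
Suppose that $U^{\nu,m}_{b_K}\le U$ $\nu$-a.e. Take $f$ and $G$ from Lemma \ref{mainlemma}, and let $x\in G$. If $n$ is a record of $\nu(B_n)|f(B_n)|^{-5/8}$, then
$$h(B_n)\le\nu(B_n)\sum_{l\le n}\Bigl(\frac{|f(B_n)|}{|f(B_l)|}\Bigr)^{1/8}\lesssim\nu(B_n).$$
So $\rho(B_n)\approx P_\nu(B_n)\gtrsim4^n\nu(B_n)$. The right inequality in \eqref{two} gives
$$|f(B_n)|\gtrsim4^{-n}\bigl(4^n\nu(B_n)\bigr)^{1-1/K}e^{-b_K\Delta_n},\quad\text{that is,}\quad\frac{\nu(B_n)^2}{|f(B_n)|}\lesssim\theta_ne^{b_K\Delta_n}.$$
For any other $n\geq0$, with last record $l<n$,
$$\frac{\nu(B_n)^2}{|f(B_n)|}\le\Bigl(\frac{|f(B_n)|}{|f(B_l)|}\Bigr)^{1/4}\frac{\nu(B_l)^2}{|f(B_l)|},$$
and the first factor decays geometrically in $n-l$. By \eqref{sums}, $W_1^{f\nu}(f(x))\lesssim U$ for $\nu$-a.e.\ $x\in G$. Since $\nu(G)\ge3/4$, Theorem B gives
$$\gamma_K(E)\gtrsim\gamma(f(E))\gtrsim C_1(f(E))\gtrsim U^{-1/2}.$$
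By \eqref{homog}, this is the lower bound. \qed

\subsection{The upper bound}
Choose $K_1,L>1$ with $K_1L=K$ and $a\le a_{K_1}/L$. This is possible because $a<a_K$. Let $\phi$ be $K$-quasiconformal, with $\diam\phi(\D)=1$ and $\gamma_0:=\gamma(\phi(E))>0$. Factor $\phi=g\circ F$, where $F$ is $K_1$-quasiconformal, $g$ is $L$-quasiconformal and $\diam F(\D)=1$. Take $\mu$ on $\phi(E)$ from Theorem B, and let $\nu=\phi^{-1}\mu/\mu(\C)$.

\emph{Step 1.} We show that
\begin{equation}\label{mid}
W_L^{F\nu}(F(x))\lesssim\gamma_0^{-2}\quad\text{on a set of $\nu$-measure at least }3/4.
\end{equation}
Suppose that $W_L^{F\nu}>\lambda$ on a compact set $E'\subset F(E)$ with $F\nu(E')\ge1/4$. Then $\gamma(g(E'))\gtrsim\mu(g(E'))\gtrsim\gamma_0$. Theorem A, applied to $g$, provides a probability measure $\omega$ on $E'$ with $W_L^\omega\lesssim\gamma_0^{-2}$ $\omega$-a.e. By the weak type inequality for the centered maximal function with respect to $\omega$, the points $y$ such that
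$$F\nu(B(y,t))\le C\omega(B(y,t))\quad\text{for all }t>0$$
have positive $\omega$-measure, with $C$ absolute. At almost every such point, $\lambda<W_L^{F\nu}(y)\lesssim\gamma_0^{-2}$. This proves \eqref{mid}.

\emph{Step 2.} Define $m$ so that $\frac{K_1-1}{K_1+1}m$ is the restriction to $\D$ of the Beltrami coefficient of $F$. Apply Lemma \ref{mainlemma} with $K_1$ in place of $K$, obtaining $f$, $h$ and $G$. The map $F\circ f^{-1}$ is conformal in $f(\D)$. By Koebe's theorem and quasisymmetry, its derivative has modulus $\approx1$ on $f(B(0,3/4))$. Hence $|F(B_n)|\approx|f(B_n)|$ for $n\ge0$.

Let $G'$ be the part of $G$ where \eqref{mid} holds, so that $\nu(G')\ge1/2$, and fix $x\in G'$. Since $\frac34-\frac1{L+1}\ge\frac14$,
$$\frac{h(B_n)}{|f(B_n)|^{1/(L+1)}}\le\sum_{l\le n}\frac{\nu(B_l)}{|f(B_l)|^{1/(L+1)}}\Bigl(\frac{|f(B_n)|}{|f(B_l)|}\Bigr)^{1/4}.$$
By \eqref{qc}, \eqref{sums}, \eqref{mid} and Young's inequality in $\ell^{1+1/L}$,
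\begin{equation}\label{hsum}
\sum_{n\ge0}\frac{h(B_n)^{1+1/L}}{|f(B_n)|^{1/L}}\lesssim\gamma_0^{-2}.
\end{equation}

\emph{Step 3.} Let $n$ be a record of $2^{3n/2}\nu(B_n)$. Then $P_\nu(B_n)\lesssim4^n\nu(B_n)$, and so $e^R\approx4^nh(B_n)$. Also $R-A_m(B_n)\ge\Delta_n$, since $R\ge A_m(B_n)$ and $R\ge\log P_\nu(B_n)$. The left inequality in \eqref{two} gives
$$|f(B_n)|\lesssim4^{-n/K_1}h(B_n)^{1-1/K_1}e^{-a_{K_1}\Delta_n}.$$
Therefore
$$\frac{h(B_n)^{1+1/L}}{|f(B_n)|^{1/L}}\gtrsim h(B_n)^{1+1/K}4^{n/K}e^{a\Delta_n}\ge\theta_ne^{a\Delta_n}.$$
Any other $n\geq0$ is of the form $l+j$, with $l$ the last record. Then
$$\theta_n\le2^{-j(\frac32-\frac1{2K})}\theta_l\le2^{-j}\theta_l .$$
By \eqref{basic}, $P_\nu(B_n)\lesssim2^{j/2}P_\nu(B_l)$, and so $e^{\Delta_n}\lesssim2^{5j/2}e^{\Delta_l}$. As $a<a_K\le3^{-3/2}<1/5$, we get $\theta_ne^{a\Delta_n}\lesssim2^{-j/2}\theta_le^{a\Delta_l}$.

Summing and using \eqref{hsum}, we find $U_a^{\nu,m}\lesssim\gamma_0^{-2}$ on $G'$. The probability measure $\nu'=\nu|_{G'}/\nu(G')$ satisfies $\nu'\le2\nu$, so $U_a^{\nu',m}\lesssim\gamma_0^{-2}$ $\nu'$-a.e. Now apply \eqref{homog}. \qed

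\subsection{Proof of Corollary \ref{exact}}
Let $K'>K$ and $d'=2/(K'+1)$. Assume (a), and put $a=a_{K'}/2$. Theorem \ref{main} gives a probability measure $\nu$ on $E$ and a line field $m$ such that
$$\bigl(r^{-d'}\nu(B(x,r))\bigr)^{1+1/K'}e^{a\Delta_{\nu,m}(x,r)}$$
is uniformly bounded for $r\le1$ and $\nu$-a.e.\ $x$. In particular, sets of positive $\nu$-measure have dimension at least $d'$. The bound on the packing dimension implies $\nu(B(x,r))\ge r^{d+o(1)}$ as $r\to0$, for $\nu$-a.e.\ $x$. At such points
$$A_m(x,r)\ge\log P_\nu(x,r)-\Delta_{\nu,m}(x,r)\ge\Bigl(2-d-\frac2a(d-d')-o(1)\Bigr)\log\frac1r .$$
Taking $K'$ close to $K$ gives (b).

Assume (b). By countable stability of dimension and Frostman's lemma, there are a probability measure $\nu$ on $E$ and $C_0<\infty$ with
$$\nu(B(x,r))\le C_0r^{d-2\ve},\qquad A_m(x,r)\ge(2-d-2\ve)\log\frac1r-C_0$$
for $r\le1$ and $\nu$-a.e.\ $x$. Then $e^{\Delta_{\nu,m}(x,r)}$ is at most a constant times $r^{-4\ve}$. If $\ve$ is small in terms of $K'$, the potential with parameters $K'$ and $b_{K'}$ is bounded. Theorem \ref{main} gives (a). \qed

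\section{An $L\log L$ inequality with a remainder}

\subsection{The inequality}
Let $p\in C_c^\infty(\D)$ be nonnegative, with $\int p=1$. Put
$$u(z)=\int\log|z-y|^2\,p(y)\,dy,\qquad X=\partial\bar\partial u=\pi p,\qquad Y=\partial^2u=\pi Sp.$$
Let $T(z)=T_p(z)$ be the least opening of a paraboloid that touches $u$ from above at $z$:
$$T(z)=\sup_{\zeta\ne0}\frac{u(z+\zeta)-u(z)-2\Re(\zeta\,\partial u(z))}{|\zeta|^2}.$$
Taylor's formula and the inequality $\log|1+w|^2\le2\Re w+|w|^2$ give
\begin{equation}\label{T}
X+|Y|\le T\le\|X+|Y|\|_\infty,\qquad T(z)\le\int\frac{p(y)}{|z-y|^2}\,dy .
\end{equation}

The next proof uses the contact set argument of Alexandrov, Bakelman and Pucci. Closely related arguments give \v Sver\'ak's quasiconvex functions \cite{Sv} and Guerra's sharp bounds for $S$ on real functions \cite{Gu}. We need the remainder term.

\begin{lemma}\label{abp}
With $q=(T-|Y|)^2/T$ and $Q(p)=\int_\D q$, we have
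$$\int_\D|Sp|+\frac{Q(p)}{2\pi}\le\int p\log T+C,$$
where $C$ is absolute.
\end{lemma}

\begin{proof}
For $t>0$, the map $\Psi(z)=z-\bar\partial u(z)/t$ has Jacobian
$$J_t=(1-X/t)^2-|Y|^2/t^2,$$
which is nonnegative on $\{T\le t\}$. Given $w\in\C$, a maximum point $z$ of $u(z)-t|z-w|^2$ satisfies $T(z)\le t$ and $\Psi(z)=w$. Moreover $|\Psi(z)|^2=|z|^2-2/t+o(1)$ at infinity. By the area formula, as $R\to\infty$,
$$\int_{B(0,R)\cap\{T\le t\}}J_t\ge\pi R^2-\frac{2\pi}t-o(1).$$
Since $\|X\|_2=\|Y\|_2$, the integral of $J_t$ over all of $B(0,R)$ is $\pi R^2-2\pi/t+o(1)$. The set $\{T>t\}$ is bounded by \eqref{T}. Hence
\begin{equation}\label{contact}
\int_{\{T>t\}}J_t\le0 .
\end{equation}

Put $t_0=1/20$ and $\Omega=\{T>t_0\}$. By \eqref{T}, $\Omega\subset B(0,6)$. Averaging over $|\zeta|=4$ gives $T\ge(\log4)/16$ on $\D$, so $\D\subset\Omega$. Integrating \eqref{contact} over $t>t_0$, we obtain
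$$\int_\Omega\Bigl[T-t_0-2X\log\frac T{t_0}+(X^2-|Y|^2)\Bigl(\frac1{t_0}-\frac1T\Bigr)\Bigr]\le0 .$$
Here $\int_\Omega(X^2-|Y|^2)=\int_{\C\setminus\Omega}|Y|^2\ge0$, and $X^2/T\le X$. So
$$\int_\Omega\Bigl(T+\frac{|Y|^2}T\Bigr)\le2\pi\int p\log T+C.$$
The integrand on the left equals $2|Y|+q$.
\end{proof}

Fix a smooth radial probability density $\varphi$ supported in $\D$, and let $\varphi_r(z)=r^{-2}\varphi(z/r)$. Let $\omega$ be a probability measure on $B(0,1/4)$, $r\le1/2$ and $p=\omega*\varphi_r$. By \eqref{T} and scaling, $T_{\varphi_r}(z)\lesssim(|z|^2+r^2)^{-1}$. Since $T_p$ is sublinear in $p$, it follows that $T_p(z)\lesssim P_\omega(z,r)$. Also, $S\varphi_r$ equals the kernel of $S$ off $B(0,r)$ and is $O(r^{-2})$ on that ball. So, for every line field $m$,
$$\int A_m(x,r)\,d\omega(x)=\Re\int m\,Sp+O(1)\le\int_\D|Sp|+C.$$
Lemma \ref{abp} now gives
\begin{equation}\label{Qdefect}
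Q(\omega*\varphi_r)\le2\pi\int\Delta_{\omega,m}(x,r)\,d\omega(x)+C.
\end{equation}

\subsection{The case of zero remainder}

\begin{lemma}\label{rigid}
Let $u$ be subharmonic in $\C$, with $u(z)\le C(1+|z|^t)$ for some $1<t<2$. Let $Z$ be the support of its Riesz measure, and assume $\varnothing\neq Z\ne\C$. Put $Y=\partial^2u$ off $Z$, and suppose that
\begin{equation}\label{parab}
u(w)\le u(z)+2\Re\bigl((w-z)\partial u(z)\bigr)+|Y(z)|\,|w-z|^2
\end{equation}
for all $z\notin Z$ and $w\in\C$. Then $Z$ is a single point or contains a circle.
\end{lemma}

\begin{proof}
Let $\Omega$ be a component of $\C\setminus Z$. The function $Y$ is holomorphic in $\Omega$. It has no zero, since otherwise \eqref{parab} and the maximum principle would make $u$ affine.

Take $w=z+sY(z)^{-1/2}$ in \eqref{parab}, with $s$ real and small. The terms of order at most two in $s$ cancel, so the cubic term vanishes: $\Re(Y'Y^{-3/2})=0$. Thus a local branch of $Y^{-1/2}$ has purely imaginary, hence constant, derivative. It follows that in $\Omega$ either $Y$ is constant or $Y=-\alpha/(z-z_0)^2$ with $\alpha>0$. After a rigid motion and the subtraction of an affine function, we have in $\Omega$
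$$u=\alpha\Re z^2\qquad\text{or}\qquad u=\alpha\log|z|^2,\qquad\text{with }\alpha>0.$$

In the first case, the right side of \eqref{parab} is $\alpha\Re w^2+2\alpha(\Im(w-z))^2$ for $z\in\Omega$. So $u(w)\le\alpha\Re w^2$ on the union of the horizontal lines that meet $\Omega$. This union is open and connected, and equality holds on $\Omega$. By the maximum principle equality holds throughout, which contradicts the growth of $u$.

In the second case, the right side of \eqref{parab} is $\alpha\log|z|^2+\alpha(|w|^2/|z|^2-1)$. The same argument gives $u=\alpha\log|w|^2$ on the union of the circles centered at $0$ that meet $\Omega$. Hence $\Omega$ is this union. Either $\Omega=\C\setminus\{0\}$, or $\partial\Omega\subset Z$ contains a circle.
\end{proof}

\section{Proof of Theorem \ref{circles}}

\begin{lemma}\label{linear}
Given $\eta,\beta>0$, there are $c_1>0$ and $n_0$ with the following property. Let $E\subset B(0,1/4)$ be compact and $\eta$-circle-free, and let $n\ge n_0$. If $\omega$ is a probability measure on $E$ with $\omega(B(x,2^{-n}))\le2^{-\beta n}$ for $\omega$-a.e.\ $x$, then $Q(\omega*\varphi_{2^{-n}})\ge c_1n$.
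\end{lemma}

\begin{proof}
\emph{Step 1: many scales are good.} The set $E$ is porous. So there is $s=s(\eta)<2$ such that $E\cap B(y,\lambda r)$ is covered by $C\lambda^s$ sets of diameter $r$, for all $y$, $r$ and $\lambda\ge1$ \cite{Lu}. Hence
\begin{equation}\label{cover}
\int_{B(y,\lambda r)}\frac{d\omega(x)}{\omega(B(x,r))}\lesssim\lambda^s .
\end{equation}
Fix $t$ with $\max(1,s)<t<2$. For $x\in\supp\omega$ and $B_l=B(x,2^{-l})$, put
$$D_l(x)=\sum_{i\ge0}2^{-ti}\frac{\omega(2^iB_l)}{\omega(B_l)},\qquad\xi_l(x)=\log_2\frac{\omega(4B_l)}{\omega(2B_l)}.$$
By \eqref{cover} and Fubini's theorem, $\int D_l\,d\omega\lesssim1$. Since $0\le\xi_l\le\log_2(16D_l)$, we can fix $N=N(\eta,\beta)$ with $\int_{\{D_l>N\}}\xi_l\,d\omega\le\beta/4$. Let
$$G_l=\{x\in\supp\omega:\ D_l(x)\le N,\ \xi_l(x)\ge\beta/4\}.$$
By hypothesis, $\sum_{l=2}^{n+1}\xi_l\ge\beta n$ a.e. Therefore
\begin{equation}\label{many}
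\sum_{l=2}^{n+1}\omega(G_l)\ge\frac{\beta n}{2\log_2(16N)}.
\end{equation}

\emph{Step 2: each good scale contributes.} Let $q$ be the remainder for $p=\omega*\varphi_{2^{-n}}$. We claim that there is an integer $L=L(\eta,\beta)$ such that, if $l\le n-L$ and $x\in G_l$, then
\begin{equation}\label{local}
\int_{V(x,l)}q\ge\frac{\omega(B_l)}L,\qquad V(x,l)=\{z\in LB_l:\dist(z,E)\ge2^{-l}/L\}.
\end{equation}
Suppose that there is a counterexample for each $L$. Rescale $B_l$ to $B(0,1)$ and divide the measure by $\omega(B_l)$; the measure $q\,dz$ transforms in the same way as $\omega$. We get $\eta$-circle-free sets $E_L\ni0$ and measures $\omega_L$ on them with
$$\omega_L(B(0,1))=1,\qquad\omega_L(B(0,4)\setminus B(0,2))\ge2^{\beta/4}-1,$$
and $\omega_L(B(0,2^i))\le N2^{ti}$ for $i\geq0$. The densities $p_L$ are mollifications of $\omega_L$ at scales at most $2^{-L}$.

Along a subsequence, $\dist(\cdot,E_L)\to\dist(\cdot,E_\infty)$ locally uniformly and $p_L\to\sigma$ weakly. The closed set $E_\infty$ is $\eta$-circle-free, so it has zero area. It contains $Z=\supp\sigma$, and $Z$ has at least two points.

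Adding an affine function to the potential changes neither $T$ nor $Y$. So we may form the potentials $u_L$ of $p_L$, and $u$ of $\sigma$, with the kernel
$$\log|z-y|^2-\chi(y)\bigl(\log|y|^2-2\Re(z/y)\bigr),$$
where $\chi$ is continuous, vanishes near $0$ and equals $1$ off $\D$. For $|y|\ge1$ this kernel is at most $4|z/y|$, and it is $O(|z/y|^2)$ if also $|y|\ge2|z|$. By the growth bound, $u$ is subharmonic, $u\le C(1+|z|^t)$, and $u_L\to u$ with all derivatives locally uniformly off $E_\infty$.

The failure of \eqref{local} gives $q_L\to0$ in $L^1_{\rm loc}(\C\setminus E_\infty)$. Along a further subsequence, $T_L\to|Y|$ a.e. Thus \eqref{parab} holds for a.e.\ $z$ and all $w\notin E_\infty$. It extends to all $w$ by the sub-mean value inequality, and to all $z\notin Z$ by continuity. By Lemma \ref{rigid}, $E_\infty$ contains a circle. This contradiction proves the claim.

\emph{Step 3: summation.} If $l\ge L$, then $V(x,l)\subset\D$. A point $z$ can belong to $V(x,l)$ only if $2^{-l}/L\le\dist(z,E)\le L2^{-l}$, which leaves boundedly many values of $l$. By \eqref{local}, Fubini's theorem and \eqref{cover},
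$$\sum_{l=L}^{n-L}\omega(G_l)\le L\sum_{l=L}^{n-L}\int\Bigl(\int_{V(x,l)}q\Bigr)\frac{d\omega(x)}{\omega(B(x,2^{-l}))}\lesssim\int_\D q .$$
The lemma follows from \eqref{many}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circles}]
By Theorem \ref{main}, it is enough to find, for each $a>0$, some $\ve=\ve(K,\eta,a)>0$ such that
\begin{equation}\label{content}
\Gamma_a(E)^{1+1/K}\lesssim\mathcal H^{d+\ve}_\infty(E).
\end{equation}
Assume $\Gamma_a(E)>0$. By \eqref{homog} and \eqref{sums}, there are a probability measure $\nu$ on $E$, a line field $m$ and $1\le\Lambda\approx\Gamma_a(E)^{-1}$ such that
\begin{equation}\label{point}
\bigl(2^{nd}\nu(B_n)\bigr)^{1+1/K}e^{a\Delta_n}\le\Lambda^{1+1/K}\quad\text{for all $n\ge0$ and $\nu$-a.e.\ }x.
\end{equation}
Take $c_1$ from Lemma \ref{linear} with $\beta=d/2$, and set $\ve=\min\bigl(\frac{ac_1}{8\pi},\frac d{4K}\bigr)$. Let
$$F_n=\{x\in E:\nu(B_n)>\Lambda2^{-n(d+\ve)}\},\qquad n_1=\frac4d\log_2\Lambda+n_2,$$
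where $n_2$ is a large constant. By \eqref{point}, $\Delta_n\le2\ve n/a$ a.e.\ on $F_n$.

Suppose that $n\ge n_1$ and $\nu(F_n)\ge n^{-2}$. Then $\omega=\nu|_{F_n}/\nu(F_n)\le n^2\nu$, and so $\omega(B_n)\le n^2\Lambda2^{-nd}\le2^{-nd/2}$ a.e. Lemma \ref{linear} and \eqref{Qdefect} give
$$c_1n\le2\pi\Bigl(\frac{2\ve n}a+2\log n\Bigr)+C\le\frac{c_1n}2+4\pi\log n+C,$$
which is false if $n_2$ is large. Hence $\sum_{n\ge n_1}\nu(F_n)\le1/2$. So, on a set of measure at least $1/2$,
$$\nu(B_n)\le\Lambda2^{n_1\ve}\,2^{-n(d+\ve)}\quad\text{for all }n\ge0,$$
where \eqref{point} is used for $n<n_1$. By the mass distribution principle, $\mathcal H_\infty^{d+\ve}(E)\gtrsim\Lambda^{-1-4\ve/d}\ge\Lambda^{-1-1/K}$.
\end{proof}

\section{An example: proof of Theorem \ref{affine}}

We use the Cantor construction of \cite{As,ACMOU,UT}, with the radii of \cite[Section 8]{TU}. The new ingredient is a disc packing whose residual set stays away from ellipses.

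\subsection{The packing}
Let $\mathcal L$ be the triangular lattice with spacing $1$. Every line passes within $\sqrt3/4<0.44$ of $\mathcal L$. By compactness, there is $L_0$ such that every segment of length $L_0$ passes within $0.45$ of $\mathcal L$. Fix $\delta>0$ with $(L_0+2)\delta<0.01$.

We define \emph{obstacles} in stages. The obstacle of stage $0$ is $\{|z|>1\}$. At stage $j\ge1$, consider the open discs of radius $0.49\,\delta^j$ centered on $\delta^j\mathcal L$, and keep as obstacles those at distance at least $\delta^j$ from all obstacles of earlier stages. Obstacles of stages at most $j$ are at least $0.02\,\delta^j$ apart. Let $Z$ be the complement of the union of all obstacles.

For $z\in Z$ and $j\ge1$, the ball $B(z,5\delta^j)$ contains an open disc of radius $0.49\,\delta^j$ that misses $Z$. So $|Z|=0$, and the radii $R_i$ of the bounded obstacles satisfy $\sum_iR_i^2=1$ and $R_i\le1/4$.

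\begin{lemma}\label{ellipse}
For each eccentricity in $(0,1)$ there is $\eta_0>0$ such that no ellipse $\mathcal E$ of that eccentricity lies within $\eta_0\diam\mathcal E$ of $Z$.
\end{lemma}

\begin{proof}
Let $\kappa$ be small in terms of the eccentricity, and put $\eta_0=0.01\kappa\delta$. Suppose that $\mathcal E$ lies within $\eta_0\ell$ of $Z$, where $\ell=\diam\mathcal E$. Then $\ell\le4$, so $\delta^j\le\kappa\ell<\delta^{j-1}$ for some $j\ge1$. As $\kappa$ is small, the tangent segment of length $L_0\delta^j$ starting at any $y\in\mathcal E$ lies within $0.01\,\delta^j$ of $\mathcal E$, hence within $0.02\,\delta^j$ of $Z$.

This segment passes within $0.45\,\delta^j$ of a point of $\delta^j\mathcal L$. The disc centered there meets $Z$, so it was not kept. Thus $y$ is within $(L_0+2)\delta^j$ of an obstacle of stage less than $j$. By connectedness and the choice of $\delta$, the obstacle is the same for all $y$. Being also close to $Z$, the ellipse lies within $(L_0+2)\kappa\ell$ of the circle bounding that obstacle. For small $\kappa$ this is impossible.
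\end{proof}

\subsection{The set}
For $N\geq1$ choose finite sets $I_N$ with $\sum_{i\in I_N}R_i^2\ge1-2^{-N}$. The disc of generation $0$ is $B(0,1/8)$, and it has mass $1$. In each disc $D$ of generation $N-1$ place a similar copy of the packing. As in \cite{TU}, we call the copies of the obstacles with $i\in I_N$ protecting discs. Shrink each of them about its center by the factor
$$\sigma=\Bigl(\frac{N+1}NR_i\Bigr)^K\le2R_i\le\frac12 .$$
The closures of the shrunken discs are the children of $D$. They share its mass in proportion to $R_i^2$. This defines a Cantor set $E$ and a probability measure $\nu$ on it.

Fix $x\in E$. Let $D_N$ be the disc of generation $N$ that contains $x$, and let $r_N$ be its radius. With products taken along $D_1,\dots,D_N$, we have $r_N=\frac18\prod\sigma R_i$ and $\nu(D_N)\approx\prod R_i^2$. Therefore
\begin{equation}\label{cantor}
\Bigl(\frac{\nu(D_N)}{r_N^d}\Bigr)^{1+1/K}\approx\frac1{(N+1)^2},\qquad\frac{\nu(D_N)}{r_N^2}\approx\tau_N:=\prod\sigma^{-2}.
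\end{equation}
The sum of $r_N^d$ over generation $N$ grows polynomially in $N$, and $r_N\le2^{-N}$. So $\dim_HE\le d$.

\subsection{The set $E$ is not removable}
Consider the annulus between a protecting disc, with center $z_0$ and radius $s$, and the child it contains. On it put $m(z)=-(z-z_0)/\overline{(z-z_0)}$. These annuli are disjoint, and we put $m=0$ elsewhere. The Beurling transform of one such piece is $0$ outside the protecting disc, $2\log(s/|z-z_0|)-1$ on the annulus, and $2\log(1/\sigma)$ on the child.

Let $s_N$ be the radius of the disc protecting $D_{N+1}$. For $r_{N+1}\le r\le r_N$ set $\tau(r)=\tau_N\max(1,s_N/r)^2$. We claim that
\begin{equation}\label{tau}
A_m(x,r)\ge\log\tau(r)-C,\qquad\nu(B(x,r))\lesssim\tau(r)r^2 .
\end{equation}
Indeed, $B(x,r)\subset2D_N$, where $Sm\ge\log\tau_N-C$ a.e. If $r<s_N/2$, then $B(x,r)$ lies within $2r$ of the center of $D_{N+1}$, where $Sm\ge\log\tau(r)-C$ a.e. This gives the first estimate. For the second, note that $2D_N$ meets $E$ only in $D_N$. The mass of a child of $D_N$ is comparable to $\tau_N$ times the area of its protecting disc. If a child other than $D_{N+1}$ meets $B(x,r)$, then its protecting disc lies in $B(x,4r)$.

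By \eqref{basic} and \eqref{tau}, $P_\nu(x,r)\lesssim\tau(r)+\int_r^{r_0}\tau(t)\,dt/t$. Since $r_N/s_N\le2s_N/r_{N+1}$, the interval $[r_{N+1},r_N]$ contributes $O(\tau_{N+1})$ to this integral. Also $\tau_{N+1}\ge4\tau_N$. Put $r_*=r_N$ if $r\ge s_N$, and $r_*=r_{N+1}$ otherwise, and let $w=|\log(r/r_*)|$. Then
$$P_\nu(x,r)\lesssim\tau(r)+\tau_N\log\frac{r_N}{\max(r,s_N)}\lesssim\tau(r)(1+w).$$
So $e^{\Delta_{\nu,m}(x,r)}\lesssim1+w$. By \eqref{cantor} and \eqref{tau},
$$\Bigl(\frac{\nu(B(x,r))}{r^d}\Bigr)^{1+1/K}\lesssim\frac{e^{-2w/K}}{(N+1)^2}.$$
Thus, for every $b\ge0$,
$$U_b^{\nu,m}(x)\lesssim1+\sum_{N\ge0}\frac1{(N+1)^2}\int_0^\infty(1+w)^be^{-2w/K}\,dw\lesssim1 .$$
Hence $\Gamma_b(E)>0$ for all $b$. In particular $\dim_HE=d$, and $E$ is not $K$-removable by Theorem \ref{main}.

\subsection{The linear images of $E$ are removable}
If $\Phi$ is not a similarity, the preimages of circles under $\Phi$ are ellipses of a fixed positive eccentricity. Suppose that such an ellipse $\mathcal E$, of diameter $\ell$, lies within $\eta\ell$ of $E$, where $\eta=\eta_0/7$. Let $E'$ be the set of points of $E$ within $\eta\ell$ of $\mathcal E$. It has more than one point, and any two of its points are joined by a chain in $E'$ with steps at most $3\eta\ell$.

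Let $D$ be the smallest disc of the construction that contains $E'$. Each child of $D$ that meets $E'$ is within $3\eta\ell$ of another child. So its protecting disc has radius at most $6\eta\ell$. The boundary of that disc belongs to the copy of $Z$ placed in $D$. Hence $\mathcal E$ lies within $7\eta\ell$ of this copy, contrary to Lemma \ref{ellipse}.

So $\Phi(E)$ is $\eta'$-circle-free for some $\eta'>0$, and it has dimension $d$. After a dilation it lies in $B(0,1/4)$. By Theorem \ref{circles} it is $K$-removable, and by \eqref{content} it has $\Gamma_a=0$ for every $a>0$. \qed

\section{Final remarks}

Theorem \ref{main} is not an exact characterization of $K$-removability, because its two exponents differ by the factor $K^2$. Neither constant can be improved in Lemma \ref{mainlemma}. To see this, take $\nu=\delta_0$ and $m(z)=-\zeta z/\bar z$ in $\D$, with $|\zeta|=1$. As $r\to0$, \eqref{two} becomes \eqref{chord} with $\xi=\Re\zeta$. So a smaller gap would have to come from the freedom to change the line field.

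For a singular measure $\nu$, a natural choice is $m=\chi_\D\,\overline{S\nu}/|S\nu|$, which makes the potential depend on $\nu$ alone. The lower bound holds for this choice, as it does for any other. We have not proved the upper bound for it.

\end{document}
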